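\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{The Metric Zariski Conjecture for Tangent Cones\\
with Ordinary or Linear Singularities\thanks{MSC 2020: 32S50, 14B05, 14J70.
Keywords: multiplicity, bi-Lipschitz equivalence, polar degree,
{\L}ojasiewicz inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
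\maketitle

\begin{abstract}
The metric Zariski conjecture says that ambient bi-Lipschitz homeomorphisms
preserve the multiplicity of a complex hypersurface germ. Sampaio recently
proved it when the components of the tangent cone have singular loci of
dimension at most $2$. We prove it for three classes of tangent cones, with no
bound on the number of variables or on the dimension of the singular locus.
The first consists of all cones with ordinary singularities off the vertex,
including those whose Milnor fibre has Euler characteristic zero. The second
contains all cones whose singular strata of dimension at least $3$ are linear.
The third consists of the cones of degree $d\geq 3$ that satisfy the
{\L}ojasiewicz gradient inequality with exponent $1-2/d$ off the vertex. For
the last two classes the degree is even a topological invariant. The
hypothesis is imposed on only one of the two germs. The conjecture in full
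generality remains open.
\end{abstract}

\section{Introduction}

The multiplicity of a hypersurface germ $V(f)\subset(\C^n,0)$, with $f$
reduced, is the order of $f$, that is, the degree of its initial form
$\ini f$. Zariski \cite{Zar71} asked whether it depends only on the embedded
topological type. This is true in families of isolated singularities
\cite{BP24}, but a counterexample for pairs of germs in $\C^4$ has recently
been announced \cite{OAI26}. The following version is not affected by it.

\begin{conjecture}[Metric Zariski conjecture]
Let $f,g:(\C^n,0)\to(\C,0)$ be reduced. If a germ of a bi-Lipschitz
homeomorphism of $(\C^n,0)$ maps $V(f)$ onto $V(g)$, then $\ord f=\ord g$.
\end{conjecture}

Fernandes and Sampaio \cite{FS16} reduced the conjecture to the case of
irreducible homogeneous polynomials. Their argument settles it when the Milnor
fibres of these polynomials have non-zero Euler characteristic, and they
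proved it for $n=3$. The conjecture is also known for multiplicity $2$
\cite{FJS25}. Sampaio proved it when the singular loci of the components of
the tangent cone have dimension at most $1$ \cite{Sam20}, and then at most $2$
\cite{Sam26}, which gives the case $n=4$. As he points out, his method stops
there, because it uses the degrees of the singular strata. The degree of a
cone of dimension at least $3$ is not a bi-Lipschitz invariant in general
\cite{BFSV20}.

In this paper we treat singular loci of arbitrary dimension. Two observations
on the projective degrees of the gradient map make this possible. The first is
a comparison principle (Proposition \ref{monotone}): once certain Euler
characteristics of the singular strata are fixed, the Euler characteristic of
the complement is strictly monotone in the degree. It gives a short proof of
the theorem of \cite{Sam26}, and extends that theorem to cones whose larger
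strata are linear, or are suitable hypersurfaces in linear strata (Theorem
\ref{admissible}). The second is that a {\L}ojasiewicz inequality forces the
Euler characteristic of the complement to be non-zero (Proposition
\ref{positive}). For ordinary singularities this criterion and B\'ezout's
theorem leave at most one value of the degree for which the Euler
characteristic can vanish, unless the singular locus is linear (Proposition
\ref{dichotomy}). That value is a bi-Lipschitz invariant, which settles the
conjecture for all cones with ordinary singularities (Theorem \ref{ordinary}).

The results on cones are Theorems \ref{admissible} and \ref{ordinary} and
Proposition \ref{positive}. They are combined into a statement on arbitrary
germs in Theorem \ref{main}. We do not prove the conjecture in general, not
even for $n=5$.

\section{Definitions and Known Facts}

\begin{notation}
Let $P$ be a reduced homogeneous polynomial of degree $d$ in $n\geq 2$
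variables. We write $X\subset\PP^{n-1}$ for its zero set, $\Sigma$ for the
singular locus of $X$, and $U=\PP^{n-1}\setminus X$. The affine cone over
$Z\subset\PP^{n-1}$ is denoted by $\widehat Z$. For a general flag
$\PP^0\subset\dots\subset\PP^{n-1}$ of linear subspaces we put
\[
\A^k=\PP^k\setminus\PP^{k-1},\qquad u_k=\chi(U\cap\PP^k)
\qquad(0\leq k\leq n-1),
\]
with $\PP^{-1}=\emptyset$ and $u_{-1}=0$. We add $P$ to the notation when two
polynomials are in play.
\end{notation}

For $x\in X$ let $F_x$ be the Milnor fibre of a reduced equation of $X$ at
$x$. Put $\nu(x)=\chi(F_x)-1$ on $X$ and $\nu=0$ on $U$. This is a
constructible function supported in $\Sigma$, so it has a unique expression
\begin{equation}\label{expansion}
\nu=\sum_j n_j\mathbf 1_{Z_j},
\end{equation}
with non-zero integers $n_j$ and distinct irreducible closed subvarieties
$Z_j\subset\Sigma$. We call the $Z_j$ the \emph{Milnor varieties} of $P$.
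Every irreducible component of $\Sigma$ is one of them, since at its general
point $|\nu|$ is the Milnor number of a transversal slice. We set
\begin{equation}\label{epsilon}
\varepsilon_k=\int_{\A^k}\nu\,d\chi=\sum_j n_j\,\chi(Z_j\cap\A^k).
\end{equation}

\begin{definition}
We define \emph{admissible} polynomials by induction on the number of
variables. An irreducible homogeneous polynomial $P$ is admissible if each of
its Milnor varieties is
\begin{itemize}
\item of dimension at most $1$, or
\item a linear subspace, or
\item a hypersurface, with an admissible equation, in a linear subspace that
is itself a Milnor variety of $P$.
\end{itemize}
\end{definition}

Thus $P$ is admissible if $\dim\widehat\Sigma\leq2$, which is the hypothesis
of \cite{Sam26}. It is also admissible if $X$ has a Whitney stratification in
which all the strata of dimension at least $2$ lying in $\Sigma$ have linear
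closures.

\begin{definition}
A singular point of a hypersurface is \emph{ordinary of multiplicity
$m\geq2$} if there are local coordinates $(y_1,\dots,y_c,t_1,\dots,t_r)$, with
$c\geq2$ and $r\geq0$, such that the reduced equation $h$ lies in
$(y_1,\dots,y_c)^m$ and its homogeneous part of degree $m$, which is a form in
$y$ alone, has an isolated critical point in $\C^c$. We say that $P$ \emph{has
ordinary singularities} if every point of $\Sigma$ is an ordinary point of
$X$.
\end{definition}

Near an ordinary point we have $|h|\leq C_1\|y\|^m$ and
$\|y\|^{m-1}\leq C_2\|\nabla h\|$. Hence
\begin{equation}\label{ordloj}
|h|^{1-1/m}\leq C\|\nabla h\|.
\end{equation}
Moreover, the singular locus is $\{y=0\}$, and all its nearby points are
ordinary of multiplicity $m$. So if $P$ has ordinary singularities, then
$\Sigma$ is smooth and the multiplicity is constant on each of its connected
components.

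Two homogeneous polynomials $P,Q$ in $n$ variables will be called
\emph{topologically equivalent} if a homeomorphism $\Psi$ of $\C^n$ fixing $0$
maps $V(P)$ onto $V(Q)$. They are \emph{bi-Lipschitz equivalent} if $\Psi$ can
be chosen bi-Lipschitz. The reduction to cones is the following result of
\cite{Sam16} and \cite{FS16}.

\begin{theorem}\label{reduction}
Let $f,g:(\C^n,0)\to(\C,0)$ be reduced, and suppose that a germ of a
bi-Lipschitz homeomorphism of $(\C^n,0)$ maps $V(f)$ onto $V(g)$. Then the
factorizations into irreducible polynomials can be written as
\[
\ini f=P_1^{k_1}\cdots P_l^{k_l},\qquad \ini g=Q_1^{k_1}\cdots Q_l^{k_l},
\]
with the same exponents, and there is a bi-Lipschitz homeomorphism of $\C^n$
that fixes $0$ and maps each $V(P_i)$ onto $V(Q_i)$.
\end{theorem}

Part (i) of the next theorem follows from L\^e's theorem on the topological
invariance of Milnor fibres \cite{Le73b}, and part (ii) comes from
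\cite{FS16}. Both are explained in this form in \cite[Section 2]{Sam26}.

\begin{theorem}\label{known}
Let $\Psi$ be a topological equivalence between irreducible homogeneous
polynomials $P$ and $Q$.
\begin{itemize}
\item[\rm(i)] For every $z\neq0$ we have $\nu_Q([\Psi(z)])=\nu_P([z])$.
\item[\rm(ii)] Either $\deg P=\deg Q$, or $\chi(U_P)=\chi(U_Q)=0$.
\end{itemize}
\end{theorem}

We shall also use four facts about analytic sets.
\begin{itemize}
\item[(F1)] A homeomorphism of complex analytic sets maps irreducible
components onto irreducible components \cite[Lemma A.8]{GL83}.
\item[(F2)] An ambient homeomorphism of hypersurfaces maps the singular locus
onto the singular locus \cite{ACa73,Le73a}.
\item[(F3)] A complex cone that is a topological manifold is a linear subspace
\cite{Pri67}.
\item[(F4)] A complex analytic germ that is bi-Lipschitz homeomorphic to a
smooth germ is smooth \cite{BFLS16,Sam16}.
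\end{itemize}

Finally, let $\pi:Y\to\PP^{n-1}$ be a log resolution of $X$ and of the ideal
sheaf $J$ generated by the partial derivatives of $P$, chosen to be an
isomorphism over $U$. Write
\[
D=\pi^*X=\sum_iN_iE_i,\qquad J\mathcal O_Y=\mathcal O_Y(-E),\qquad
E=\sum_ie_iE_i .
\]
Let $H$ be the pull-back of the hyperplane class and put $M=(d-1)H-E$. Both
$H$ and $M$ are base point free. The numbers
\[
\gamma_k=M^k\cdot H^{n-1-k}\geq0\qquad(0\leq k\leq n-1)
\]
are the projective degrees of the gradient map. We have $\gamma_0=1$, and
$\gamma_1=d-1$ because a general line misses $\Sigma$. The following is due to
Dimca and Papadima \cite{DP03}; see \cite[Theorem 9]{Huh12} for this
formulation.

\begin{theorem}\label{DP}
For $0\leq k\leq n-1$ we have $\gamma_k=(-1)^k(u_k-u_{k-1})$. In particular,
\begin{equation}\label{alternating}
(-1)^{n-1}\chi(U)=\gamma_{n-1}-\gamma_{n-2}+\dots+(-1)^{n-1}\gamma_0 .
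\end{equation}
\end{theorem}

\section{Results}

Our first lemma ties the numbers $\varepsilon_k$ to the degree. It is a
variant of Massey's Pl\"ucker formula for L\^e numbers \cite[Chapter
4]{Mas95} and of the formula of Parusi\'nski and Pragacz \cite{PP95} that is
used in \cite{Sam26}. We include a direct proof.

\begin{lemma}\label{recursion}
For $0\leq k\leq n-1$ we have $\varepsilon_k=u_k+(d-1)u_{k-1}-1$.
Consequently,
\begin{equation}\label{gamma}
\gamma_k-(d-1)\gamma_{k-1}=(-1)^k(\varepsilon_k-\varepsilon_{k-1})
\qquad(1\leq k\leq n-1).
\end{equation}
\end{lemma}

\begin{proof}
For $k=0$ both sides of the first formula vanish. Let $k\geq1$ and put
$Y_k=\pi^{-1}(\PP^k)$. By Bertini's theorem $Y_k$ is smooth, and
$B=Y_{k-1}+\sum_iE_i|_{Y_k}$ is a simple normal crossing divisor on it. Let
$T=T_{Y_k}(-\log B)$.

If $B'$ is a component of $B$, then $T|_{B'}$ is an extension of the
logarithmic tangent bundle of $(B',(B-B')|_{B'})$ by a trivial line bundle. By
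the logarithmic Gauss--Bonnet formula, $c_{k-1}(T)\cdot B'$ is therefore the
Euler characteristic of $B'$ with the other components of $B$ removed. Put
$E_i^\circ=E_i\setminus\bigcup_{j\neq i}E_j$. Intersecting the linear
equivalence $\sum_iN_iE_i|_{Y_k}\sim d\,Y_{k-1}$ with $c_{k-1}(T)$ gives
\[
\sum_iN_i\,\chi\bigl(E_i^\circ\cap\pi^{-1}(\A^k)\bigr)=d\,u_{k-1}.
\]
A'Campo's formula \cite{ACa75} states that
$\chi(F_x)=\sum_iN_i\,\chi(E_i^\circ\cap\pi^{-1}(x))$ for $x\in X$. Hence the
left-hand side above is the integral of $\chi(F_x)$ over $X\cap\A^k$, and
\[
\varepsilon_k=d\,u_{k-1}-\chi(X\cap\A^k)=d\,u_{k-1}-1+(u_k-u_{k-1}).
\]
This is the first formula. Subtracting two consecutive instances of it and
using Theorem \ref{DP}, we obtain \eqref{gamma}.
\end{proof}

\begin{proposition}\label{monotone}
Let $P,Q$ be reduced homogeneous polynomials in $n$ variables, of degrees
$d>e\geq2$. If $\varepsilon_k(P)=\varepsilon_k(Q)$ for all $k$, then
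\[
(-1)^{n-1}\chi(U_P)>(-1)^{n-1}\chi(U_Q).
\]
\end{proposition}

\begin{proof}
Put $\delta_k=\gamma_k(P)-\gamma_k(Q)$. Then $\delta_0=0$ and
$\delta_1=d-e>0$. By \eqref{gamma},
\[
\delta_k=(d-1)\delta_{k-1}+(d-e)\gamma_{k-1}(Q)\qquad(1\leq k\leq n-1).
\]
Since $d-1\geq2$ and $\gamma_{k-1}(Q)\geq0$, the sequence $(\delta_k)$ is
strictly increasing. So $\delta_{n-1}-\delta_{n-2}+\dots\pm\delta_0>0$, and
\eqref{alternating} gives the assertion.
\end{proof}

\begin{theorem}\label{admissible}
Let $P$ and $Q$ be topologically equivalent irreducible homogeneous
polynomials. If $P$ is admissible, then $\deg P=\deg Q$ and $u_k(P)=u_k(Q)$
for all $k$.
\end{theorem}

\begin{proof}
We use induction on the number of variables. If one of the polynomials is
linear, then so is the other by (F3), and there is nothing to prove. This
covers $n=2$. Assume that both degrees are at least $2$, and let $\Psi$ be the
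equivalence.

We first claim that $\Psi$ matches the expressions \eqref{expansion}: one can
write $\nu_Q=\sum_jn_j\mathbf 1_{Z_j'}$ with
$\Psi(\widehat Z_j)=\widehat Z_j'$. Regard $\nu_P$ and $\nu_Q$ as functions on
$\C^n\setminus\{0\}$. By Theorem \ref{known}(i) and (F1), $\Psi$ induces a
bijection between the irreducible components of the closures of their
supports. These components are the cones over the maximal Milnor varieties.
The coefficient of a maximal Milnor variety is the value of the function on a
dense open subset of it, so corresponding coefficients agree. Subtracting
these terms from both functions and repeating the argument proves the claim.

Next we check that, for $Z=Z_j$ and $Z'=Z_j'$,
\begin{equation}\label{sections}
\chi(Z\cap\A^k)=\chi(Z'\cap\A^k)\qquad\text{for all }k.
\end{equation}
If $Z$ is linear, for instance a point, then $Z'$ is linear of the same
dimension by (F3), and \eqref{sections} is clear.

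If $Z$ is a curve, we argue as in \cite{BFS18} and \cite{Sam26}. The Euler
class of the $\C^*$-bundle $\widehat Z\setminus\{0\}\to Z$ is $\pm\deg Z$ in
$H^2(Z;\Z)=\Z$. By the Gysin sequence,
\[
b_1(\widehat Z\setminus\{0\})=b_1(Z),\qquad
\operatorname{Tors}H^2(\widehat Z\setminus\{0\};\Z)=\Z/(\deg Z).
\]
So $Z$ and $Z'$ have the same degree and the same Euler characteristic. The
left-hand side of \eqref{sections} equals $\chi(Z)-\deg Z$ for $k=n-1$, equals
$\deg Z$ for $k=n-2$, and vanishes otherwise. Thus \eqref{sections} holds.

In the remaining case $Z$ is a hypersurface with an admissible equation in a
linear Milnor variety $\Lambda$. The corresponding Milnor variety $\Lambda'$
of $Q$ is linear of the same dimension. The restriction
$\Psi:\widehat\Lambda\to\widehat\Lambda'$ is a topological equivalence between
the irreducible equations of $Z$ and $Z'$. By induction, these equations have
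the same numbers $u_i$. A general flag of $\PP^{n-1}$ cuts general flags on
$\Lambda$ and $\Lambda'$, so \eqref{sections} follows.

By \eqref{epsilon} and \eqref{sections} we have
$\varepsilon_k(P)=\varepsilon_k(Q)$ for all $k$. If the degrees were
different, Theorem \ref{known}(ii) would give $\chi(U_P)=\chi(U_Q)=0$,
contrary to Proposition \ref{monotone}. So the degrees are equal, and Lemma
\ref{recursion} gives $u_k(P)=u_k(Q)$ by induction on $k$.
\end{proof}

\begin{example}\label{monomials}
Let $P$ be a sum of at least three monomials of degree $d\geq2$ in disjoint
sets of variables. Then $P$ is irreducible and $\Sigma$ is a union of
coordinate subspaces. At a point of $\Sigma$ each monomial involves a
vanishing variable, and the non-vanishing variables can be absorbed into it.
Hence $\nu$ depends only on which coordinates vanish. All the Milnor varieties
are then coordinate subspaces, and $P$ is admissible. For instance, take
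\[
P=x_1^ay_1^b+\dots+x_k^ay_k^b,\qquad a,b\geq2,\quad k\geq3.
\]
Here $\dim\widehat\Sigma=k$. Also $\chi(U)=0$, because the action
$(x,y)\mapsto(t^bx,t^{-a}y)$ of $\C^*$ has no fixed point in $U$. So neither
Theorem \ref{known}(ii) nor the theorem of \cite{Sam26} determines the degree.
\end{example}

For non-linear singular loci we cannot control the numbers $\varepsilon_k$. We
show instead that $\chi(U)$ vanishes only if $X$ has singularities that are
deep compared with its degree.

\begin{proposition}\label{positive}
Let $P$ be reduced and homogeneous of degree $d\geq3$, and let $s$ be a real
number with $1\leq s\leq d/2$. Suppose that near every point of $X$ the
reduced equation $h$ satisfies
\begin{equation}\label{loj}
|h|^{1-1/s}\leq C\|\nabla h\|
\end{equation}
for some $C>0$. Then $(-1)^{n-1}\chi(U)>0$. The same conclusion holds if
\eqref{loj} is assumed only outside one isolated ordinary point $p$, whose
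multiplicity $m$ satisfies $s\leq m\leq d-s$.
\end{proposition}

\begin{proof}
For real divisor classes on $Y$, write $A\succeq A'$ if $A-A'$ is numerically
equivalent to an effective real divisor. We claim that $M\succeq H$.

Locally $J$ is generated by $h$ and its partial derivatives. If \eqref{loj}
holds near a general point of $\pi(E_i)$, then comparing orders of vanishing
along $E_i$ gives $e_i\leq(1-1/s)N_i$, that is,
\begin{equation}\label{coefficient}
N_i-e_i\geq N_i/s .
\end{equation}
Note also that $M+H=dH-E\equiv D-E$. If there is no exceptional point, then
\eqref{coefficient} gives $M+H\succeq\frac1sD\equiv\frac dsH\succeq2H$, as
claimed.

If there is an exceptional point $p$, choose $\pi$ to be the blowing-up of $p$
over a neighbourhood of $p$. This is a log resolution there, because $p$ is an
isolated ordinary point. Its exceptional divisor $E_0$ has $N_0=m$ and
$e_0=m-1$, and all the other $E_i$ satisfy \eqref{coefficient}. Hence
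$M+H\succeq E_0+\frac1s(D-mE_0)$, or equivalently
\[
M-H\succeq\frac{d-s-m}{s}\,H+\frac{m-s}{s}\,(H-E_0).
\]
Both coefficients are non-negative, and a hyperplane through $p$ shows that
$H\succeq E_0$. This proves the claim.

Since $M$ and $H$ are base point free, it follows that
\[
\gamma_k-\gamma_{k-1}=(M-H)\cdot M^{k-1}\cdot H^{n-1-k}\geq0
\qquad(1\leq k\leq n-1).
\]
Group the terms on the right of \eqref{alternating} in pairs, starting with
$\gamma_{n-1}-\gamma_{n-2}$. Every group is non-negative. The last one is
$\gamma_1-\gamma_0=d-2$ or the single term $\gamma_0=1$, and so it is
positive.
\end{proof}

\begin{remark}
Suppose that, near each point of $\Sigma$, the hypersurface $X$ is the total
space of a family $h(y,t)$ of semiquasihomogeneous functions of $y$, of
weighted degree $1$, with weights $w_i\in[2/d,1/2]$. Put
$\rho=\max_i|y_i|^{1/w_i}$. Then $|h|\leq C\rho$, and at each point
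$\rho^{1-w_i}\leq C|\partial h/\partial y_i|$ for some $i$. So \eqref{loj}
holds with $s=d/2$, whatever the dimension and the degree of $\Sigma$ may be.
\end{remark}

For ordinary singularities, Proposition \ref{positive} falls short of the
classical secant line bound by exactly one.

\begin{proposition}\label{dichotomy}
Let $P$ be reduced and homogeneous of degree $d$, with ordinary singularities.
Assume that $\Sigma$ is neither empty nor a linear subspace. Let
$m_1\geq m_2$ be the multiplicities of $X$ at two distinct points of $\Sigma$,
chosen so that $m_1+m_2$ is maximal. Then
\[
d\geq m_1+m_2-1,
\]
and equality holds if $\chi(U)=0$.
\end{proposition}

\begin{proof}
We first show that no connected component $Z$ of $\Sigma$ is a linear subspace
of positive dimension. Otherwise choose linear coordinates $(x,y)$ with
$\widehat Z=\{y=0\}$, and let $m$ be the multiplicity along $Z$. Then
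$P\in(y)^m$. Let $P_m(x,y)$ be the part of $P$ of degree $m$ in $y$. For every
$x\neq0$ the form $P_m(x,\cdot)$ has an isolated critical point. Its
discriminant is thus a homogeneous polynomial in $x$ with no zeros off the
origin. There are at least two variables $x$, so this polynomial is constant.
Its degree is $d-m$ times a positive integer, whence $d=m$. Then $P$ depends
on $y$ only and $\Sigma=Z$, which was excluded.

It follows that the two points can be chosen so that the line $\ell$ through
them is not contained in $\Sigma$. This is automatic if they lie in different
connected components. If they lie in the same component, that component is not
linear, so it has a secant line not contained in it. We may move the two
points onto such a line without changing $m_1$ and $m_2$. Some partial
derivative of $P$ does not vanish identically on $\ell$. It has degree $d-1$,
and it vanishes to order at least $m_1-1$ and $m_2-1$ at the two points. Hence
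$d\geq m_1+m_2-1$.

Finally, suppose that $d\geq m_1+m_2$, and put $s=m_2$. Then $d\geq4$ and
$s\leq d/2$. By \eqref{ordloj}, inequality \eqref{loj} holds near every point
of multiplicity at most $m_2$. If $m_1=m_2$, these are all the points of $X$.
If $m_1>m_2$, then by maximality there is exactly one other point $p$. It is
isolated in $\Sigma$, since the multiplicity is locally constant on $\Sigma$,
and its multiplicity satisfies $s\leq m_1\leq d-s$. In both cases Proposition
\ref{positive} gives $\chi(U)\neq0$.
\end{proof}

To apply this to both sides of an equivalence, we need to know that ordinary
points are preserved. It is here that the Lipschitz condition is used again.

\begin{lemma}\label{transfer}
Let $h,h':(\C^n,0)\to(\C,0)$ be reduced, and suppose that a germ of a
bi-Lipschitz homeomorphism of $(\C^n,0)$ maps $V(h)$ onto $V(h')$. If $0$ is
an ordinary point of $V(h)$ of multiplicity $m$, then it is an ordinary point
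of $V(h')$ of multiplicity $m$.
\end{lemma}

\begin{proof}
Let $S$ and $S'$ be the singular loci, and let $c$ be the codimension of $S$
in $\C^n$. By (F2) the homeomorphism maps $S$ onto $S'$. So $S'$ is smooth of
codimension $c$, by (F4).

Consider the initial form of $h$ at any point of $S$ near $0$. If $c=2$, it is
a product of distinct linear forms. If $c\geq3$, it is irreducible, and it has
at most one Milnor variety, which is linear. In either case its irreducible
factors are admissible. By Theorems \ref{reduction} and \ref{admissible},
applied at that point, $h'$ has order $m$ at the corresponding point of $S'$.

Choose coordinates in which $S'=\{y_1=\dots=y_c=0\}$. Since $h'$ has order $m$
at every point of $S'$, it lies in $(y_1,\dots,y_c)^m$, and $\ini h'$ is a
form of degree $m$ in $y$ alone. By Theorem \ref{reduction}, this form is
reduced, because $\ini h$ is. By the same theorem and (F2), the singular locus
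of $V(\ini h')\subset\C^n$ has codimension $c$. So $\ini h'$ has an isolated
critical point in $\C^c$.
\end{proof}

\begin{theorem}\label{ordinary}
Let $P$ and $Q$ be bi-Lipschitz equivalent irreducible homogeneous
polynomials. If $P$ has ordinary singularities, then so has $Q$, and
$\deg P=\deg Q$.
\end{theorem}

\begin{proof}
Near $z\neq0$, the cone $V(P)$ is the product of $\C$ and the germ of $X_P$ at
$[z]$. So one of these germs is ordinary exactly when the other is, and
likewise for $Q$. By (F2) and Lemma \ref{transfer}, $Q$ has ordinary
singularities. Moreover, the equivalence induces a bijection between the
connected components of $\Sigma_P$ and $\Sigma_Q$ that preserves their
dimensions and the multiplicities along them.

If $\Sigma_P$ is empty or linear, then $\nu_P$ is constant on it. So $P$ is
admissible, and Theorem \ref{admissible} applies. Otherwise $\Sigma_Q$ is not
empty or linear either, by (F3). The number $m_1+m_2$ of Proposition
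\ref{dichotomy} depends only on the dimensions of the components and on the
multiplicities along them, so it is the same for $P$ and $Q$. By Theorem
\ref{known}(ii) we may assume that $\chi(U_P)=\chi(U_Q)=0$. Then Proposition
\ref{dichotomy} gives
\[
\deg P=m_1+m_2-1=\deg Q. \qedhere
\]
\end{proof}

\begin{example}
The case $\chi(U)=0$ does occur in Proposition \ref{dichotomy}. The
determinant of a $3\times3$ matrix has ordinary double points along the Segre
variety $\PP^2\times\PP^2\subset\PP^8$. Its Milnor fibre is
$\mathrm{SL}_3(\C)$, so $\chi(U)=0$, and indeed $3=2+2-1$. Here \eqref{loj}
holds with $s=2=(d+1)/2$. So the bound $s\leq d/2$ in Proposition
\ref{positive} cannot be raised to $(d+1)/2$.
\end{example}

We now return to arbitrary germs.

\begin{theorem}\label{main}
Let $f,g:(\C^n,0)\to(\C,0)$ be reduced, and suppose that a germ of a
bi-Lipschitz homeomorphism of $(\C^n,0)$ maps $V(f)$ onto $V(g)$. Assume that
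each irreducible factor $P$ of $\ini f$ satisfies at least one of the
following conditions:
\begin{itemize}
\item[\rm(a)] $P$ has ordinary singularities;
\item[\rm(b)] $P$ is admissible;
\item[\rm(c)] $d=\deg P\geq3$, and $|P|^{1-2/d}\leq C\|\nabla P\|$ on the unit
sphere, for some $C>0$.
\end{itemize}
Then $\ord f=\ord g$.
\end{theorem}

\begin{proof}
By Theorem \ref{reduction} it is enough to show that $\deg P_i=\deg Q_i$ for
each $i$. In cases (a) and (b) this is Theorem \ref{ordinary} and Theorem
\ref{admissible}, respectively. In case (c), let $h$ be the restriction of $P$
to an affine chart. Near a point of $X$, Euler's identity gives
$\|\nabla P\|\leq C'(|h|+\|\nabla h\|)$. Since $|h|=o(|h|^{1-2/d})$ there,
\eqref{loj} holds with $s=d/2$. Thus $\chi(U_P)\neq0$ by Proposition
\ref{positive}, and Theorem \ref{known}(ii) applies.
\end{proof}

Our last statement assumes nothing about the type of the singularities, only
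about their position.

\begin{corollary}
The metric Zariski conjecture holds for $f$ in each of the following cases.
\begin{itemize}
\item[\rm(i)] For each irreducible component of the tangent cone of $V(f)$,
the singular locus has dimension at most $4$, and its irreducible components
of dimension $3$ or $4$ are linear subspaces of $\C^n$.
\item[\rm(ii)] $n=5$ and each irreducible factor of $\ini f$ has degree at
most $3$. In particular, multiplicity $3$ is an ambient bi-Lipschitz invariant
in $\C^5$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Let $P$ be an irreducible factor of $\ini f$, and let $Z$ be a Milnor
variety of $P$ of dimension at least $2$. If $Z$ is a component of $\Sigma$,
it is linear. Otherwise $Z$ is a surface in a component $\Lambda\cong\PP^3$ of
$\Sigma$, and $\Lambda$ is a Milnor variety. The equation of $Z$ in $\Lambda$
is admissible, because the singular locus of $Z$ has dimension at most $1$. So
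$P$ is admissible, and Theorem \ref{main} applies.

(ii) A general plane section of an irreducible hypersurface of degree at most
$3$ in $\PP^4$ is an irreducible curve with at most one singular point. Hence
the two-dimensional part of $\Sigma$ is empty or a plane, and (i) applies.
\end{proof}

\end{document}
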